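\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\MPH}{\mathrm{MPH}}
\newcommand{\mPH}{\mathrm{mPH}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\BL}{\mathrm{BL}}

\title{Optimal approximation rates for\\ multivariate phase-type distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many states a Markov chain needs in order to approximate a given distribution on the positive orthant of $\R^d$, $d\ge2$. The three standard classes of multivariate phase-type distributions are known to be dense, and we determine their approximation rates up to logarithmic factors. With $p$ states, the worst-case total variation error over densities of smoothness $\beta$ is $p^{-\beta/\gamma}$. Here $\gamma=\max(2,d/2)$ for Kulkarni's class, $\gamma=\lceil d/2\rceil+1$ for the class of Assaf, Langberg, Savits and Shaked, and $\gamma=\max(2,d-1)$ for Bladt's class. The densities may be unbounded and may have polynomial tails. For arbitrary distributions on a cube, the rate in the bounded Lipschitz distance is $p^{-1/\gamma}$.

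In particular, the exponent of Kulkarni's class does not depend on the dimension for $d\le4$, and from $d=3$ on this class needs polynomially fewer states than that of Assaf et al. The upper bounds use corrected mixtures of Gamma densities as delays in a network of two trees. The lower bounds hold for all chains, including those with cycles.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context: approximation by multivariate phase-type distributions}

Phase-type distributions, the laws of absorption times of finite Markov chains, are widely used in queueing, reliability and insurance because they reduce many computations to linear algebra \cite{BN}. Three multivariate versions are in common use: the class $\MPH$ of Assaf et al.\ \cite{ALSS}, based on hitting times, the class $\MPH^*$ of Kulkarni \cite{Kul}, based on accumulated rewards, and the class $\mPH$ of Bladt \cite{Bla}, based on chains with a common starting state. Each is weakly dense among the distributions on $[0,\infty)^d$, and this is the usual justification for using it. Denseness does not tell how many states a given accuracy requires, although this number is the size of the matrices in every subsequent computation.

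The available quantitative results concern mixtures of Erlang distributions. Error bounds on the half-line are given in \cite{San}. Multivariate Erlang mixtures were shown to be dense in \cite{LL}. Recently Nguyen \cite{Ngu} obtained, for H\"older exponents $\beta\le1$, local rates $\lambda^{-\beta/2}$ in the common intensity $\lambda$, as well as rates in the number of components. A mixture that resolves the scale $1/m$ has about $m^d$ components with about $m^2$ phases each, so its direct representation has about $m^{d+2}$ states. In the other direction, Aldous and Shepp \cite{AS} proved that a phase-type law with $p$ states has squared coefficient of variation at least $1/p$. This bound does not involve the dimension and does not apply to the approximation of smooth densities. To our knowledge, the optimal rate has not been identified for any of the three classes.

In this paper we find it for all three, up to logarithmic factors. The number of states that is necessary and sufficient to resolve the scale $1/m$ is
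\[
m^{\max(2,d/2)}\ \text{ for }\MPH^*,\qquad m^{\lceil d/2\rceil+1}\ \text{ for }\MPH,\qquad m^{\max(2,d-1)}\ \text{ for }\mPH .
\]

We build on the approximation scheme of Bochkina and Rousseau \cite{BR} for Bayesian density estimation on the half-line. A Gamma kernel with shape $z$ resolves the \emph{relative} scale $z^{-1/2}$. Its bias can be removed by correcting the mixing density, and geometrically growing cells accommodate polynomial tails and singularities at the origin. Corrections of this kind go back to \cite{Rou,KRV}, and \cite{STG} has a multivariate Gaussian version. In a Markov chain the shape is a number of states, so a delay $\mu$ with absolute precision $\sigma$ costs about $(\mu/\sigma)^2$ states. We therefore produce each coordinate one binary digit at a time. Coarse digits are expensive, and we produce them when the chain has little to remember. Fine digits are cheap and can be produced when it has much to remember. The memory is split between two trees joined at their leaves, a device borrowed from Shannon's synthesis of switching circuits \cite{Sha}. The lower bounds count sign patterns of polynomials \cite{War}, as is common in nonlinear approximation \cite{Mai}. For two of them the count of parameters is too crude, and we first reduce the dimension of the chain by inverting a Gamma kernel once more.

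Section \ref{sec:main} defines the models and the functional classes, and states the results and the main approximation step. The theorems are proved in Section \ref{sec:proofs}, and the auxiliary results in the appendices.

\subsection{Setup and notation}

We identify a density with its measure and write $\|\cdot\|_1$ for the total variation norm. The bounded Lipschitz norm $\|\nu\|_{\BL}$ is the supremum of $\int\phi\,d\nu$ over $1$-Lipschitz functions with $|\phi|\le1$. The Euclidean norm and the associated operator norm are denoted by $\|\cdot\|_2$, and $s_1(A)\ge s_2(A)\ge\cdots$ are the singular values of $A$, continued by zeros. Absolute values of vectors and inequalities between vectors are entrywise.

The norm $\|\cdot\|_{C^\beta}$ is the maximum of the uniform norms of the derivatives of order less than $\beta$ and of the H\"older constants, with exponent $\beta-\lceil\beta\rceil+1$, of the derivatives of order $\lceil\beta\rceil-1$. We write $\varphi_\sigma$ for the density of $N(0,\sigma^2I)$ and $\hat\phi(\xi)=\int\phi(x)e^{-i\xi\cdot x}dx$. The symbol $\lesssim$ hides constants that depend only on the dimension, on the parameters of the functional class and on exponents declared to be fixed.

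\section{Main results}\label{sec:main}

\subsection{Models: multivariate phase-type distributions}\label{sec:models}

Consider a Markov jump process $(Z_t)$ with at most $p$ transient states and one absorbing state. Let $\alpha$ be its initial law on the transient states, $T$ its subgenerator and $\tau=-T\one$. We consider the following classes of laws of $X=(X_1,\dots,X_d)$, said to be of order $p$.

\begin{itemize}
\item \textbf{Rewards}, $\MPH^*_p$ \cite{Kul}. For a nonnegative matrix $R$, $X_i$ is the integral of $R_{Z_t,i}$ up to absorption. In this case
\begin{equation}\label{eq:laplace}
\E e^{-s\cdot X}=\alpha\,(\operatorname{diag}(Rs)-T)^{-1}\tau,\qquad \operatorname{Re}s_i\ge0 .
\end{equation}
\item \textbf{Hitting times}, $\MPH_p$ \cite{ALSS}. Here $X_i$ is the first entrance time into a set $\Gamma_i$. The process cannot leave $\Gamma_i$, and $\bigcap_i\Gamma_i$ consists of the absorbing state.
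\item \textbf{Common start}, $\mPH_p$ \cite{Bla}. There are $d$ processes on the same $p$ transient states, each with its own subgenerator. They start from the same random state and are independent given that state. The $X_i$ are their absorption times.
\end{itemize}

To study $\MPH_p$ we use the class $\cS_p$ of \emph{chains in series}. It consists of the possibly defective densities
\begin{equation}\label{eq:series}
g(y)=\alpha\, e^{y_1T_1}B_1e^{y_2T_2}B_2\cdots e^{y_dT_d}B_d,\qquad y\in(0,\infty)^d .
\end{equation}
Here $\alpha$ is a subprobability vector, the $T_i$ are subgenerators whose sizes sum to at most $p$, and the $B_i$ are nonnegative matrices with $B_i\one\le-T_i\one$, the last one having a single column. Thus $y_i$ is the time spent in the $i$th stage. We use three standard facts.

\begin{enumerate}
\item[(a)] If $Y$ has a probability density in $\cS_p$, any permutation of $(Y_1,Y_1+Y_2,\dots,Y_1+\dots+Y_d)$ has its law in $\MPH_p$. Conversely, if $X$ has its law in $\MPH_p$, the law of $(X_1,X_2-X_1,\dots,X_d-X_{d-1})$, restricted to $(0,\infty)^d$, belongs to $\cS_p$. The $k$th stage is $\bigcap_{i<k}\Gamma_i\setminus\bigcup_{i\ge k}\Gamma_i$.
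\item[(b)] In each of the three models, the law of $X_1$ restricted to $(0,\infty)$ has the form \eqref{eq:series} with $d=1$ and at most $p$ states. For $\MPH^*_p$ this follows by a time change \cite{Kul,BN}.
\item[(c)] All four classes are closed under finite mixtures, with orders adding, and under a common rescaling of the coordinates. In $\MPH^*$, $\mPH$ and $\cS$ the coordinates can be rescaled separately.
\end{enumerate}

\subsection{Functional classes}

We measure smoothness on the relative scale. Let $\beta,a,M>0$ and $q=\lceil\beta\rceil$. We denote by $\mathcal F(\beta,a,M)$ the set of probability densities $f$ on $(0,\infty)^d$ such that, for all $s\in(0,\infty)^d$,
\begin{equation}\label{eq:class}
\big\|\,x\mapsto\big(s_1\cdots s_d\,f(s_1x_1,\dots,s_dx_d)\big)^{1/q}\big\|_{C^\beta([1,2]^d)}\le M\prod_{i=1}^d\min(s_i,1/s_i)^a .
\end{equation}

\begin{remark}
For $\beta\le1$, \eqref{eq:class} is a weighted H\"older condition on $f$. For $\beta>1$, the root also bounds the derivatives of $f$ where $f$ is small, which is the role of the integrability conditions in \cite{BR,STG}. No lower bound on $f$ is assumed. For every $\beta$ and suitable $a,M$, the class contains the inverted Dirichlet density
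\[
f(x)\propto x_1^{b_1-1}\cdots x_d^{b_d-1}(1+x_1+\dots+x_d)^{-(b_0+\dots+b_d)},\qquad b_0,\dots,b_d>0 .
\]
Indeed, the derivatives of $x\mapsto\log f(s_1x_1,\dots,s_dx_d)$ are bounded on $[1,2]^d$ uniformly in $s$. These densities have polynomial tails of arbitrary index and are unbounded if $b_i<1$ for some $i\ge1$.
\end{remark}

\subsection{Approximation rates}

To each class $\cC$ we attach the exponent
\begin{equation}\label{eq:gamma}
\gamma=\begin{cases}\max(2,d/2)&\text{if }\cC=\MPH^*,\\ \lceil d/2\rceil+1&\text{if }\cC=\MPH\text{ or }\cS,\\ \max(2,d-1)&\text{if }\cC=\mPH .\end{cases}
\end{equation}

\subsubsection{Smooth densities}

\begin{theorem}\label{th:tv}
Let $d\ge2$ and $\beta,a>0$, and let $\cC$ be $\MPH^*$, $\MPH$ or $\mPH$. There is $M_0=M_0(d,\beta,a)$ such that, for $M\ge M_0$ and all $p\ge2$,
\[
\frac{p^{-\beta/\gamma}}{(\log p)^{\beta}}\ \lesssim\ \sup_{f\in\mathcal F(\beta,a,M)}\ \inf_{\nu\in\cC_p}\|f-\nu\|_1\ \lesssim\ p^{-\beta/\gamma}(\log p)^{2\beta}.
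\]
The upper bound is attained by chains without cycles.
\end{theorem}

Theorem \ref{th:tv} is proved in Sections \ref{sec:upper} and \ref{sec:lower}. It says that accuracy $\varepsilon$ requires $\varepsilon^{-\gamma/\beta}$ states, up to logarithms. We do not determine the exact power of the logarithm. The first values of $\gamma$ are as follows, where for $\mPH$ the order counts the states of each of the $d$ processes.
\[
\begin{array}{l|cccccc}
d&2&3&4&5&6&7\\ \hline
\MPH^*&2&2&2&5/2&3&7/2\\
\MPH&2&3&3&4&4&5\\
\mPH&2&2&3&4&5&6
\end{array}
\]

Note that general rewards give a polynomial gain over hitting times as soon as $d\ge3$. The gain is in the number of states and not in the number of parameters, since our chains have many transitions. Note also that the lower bound applies to every estimator with values in $\cC_p$ and to every posterior distribution supported on $\cC_p$. To reach the rate $n^{-\beta/(2\beta+d)}$ from $n$ observations, such a procedure needs $p$ of order at least $n^{\gamma/(2\beta+d)}$, up to logarithms.

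\subsubsection{Arbitrary distributions}

The same exponents govern weak approximation. This gives the rates in the denseness theorems of \cite{ALSS,Kul,Bla}.

\begin{theorem}\label{th:bl}
Let $d\ge2$ and let $\cC$ be $\MPH^*$, $\MPH$ or $\mPH$. For all $p\ge2$,
\[
\frac{p^{-1/\gamma}}{\log p}\ \lesssim\ \sup_{\mu}\ \inf_{\nu\in\cC_p}\|\mu-\nu\|_{\BL}\ \lesssim\ p^{-1/\gamma}(\log p)^{2+d/2},
\]
where the supremum is over all probability measures on $[0,1]^d$.
\end{theorem}

\subsection{Approximation by networks of Gamma mixtures}

If each digit were produced by a plain Erlang delay, the shape of the noise would depend on the digits and hence irregularly on the location. This would prevent approximation to high order. We correct the mixing weights so that all delays have almost exactly Gaussian noise. The following lemma is the correction of \cite{BR}, carried out to all orders at once.

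\begin{lemma}\label{lem:delay}
Let $L\ge1$ and $0<\sigma\le\mu/\sqrt L$. There is a mixture $g$ of Gamma densities, with a common intensity and integer shapes at most $129L\mu^2/\sigma^2$, such that $\|g-N(\mu,\sigma^2)\|_1\le Ce^{-L/4}$. The constant $C$ is universal.
\end{lemma}

Such a mixture is the time needed to traverse a line of at most $129L\mu^2/\sigma^2$ states from a random entry point. For an integer $\ell\ge4$ and $\ell\le L\le2^{\ell-1}$, put
\begin{equation}\label{eq:grid}
h=2^{-\ell},\qquad \sigma^2=h^2\Big(L+\frac{\ell-1}{L}\Big),\qquad \mathbb G=\{1-h,\,1,\,1+h,\dots,2-2h\}^d .
\end{equation}

\begin{proposition}\label{prop:net}
Let $d\ge2$ and let $\cC$ be $\MPH^*$, $\cS$ or $\mPH$. For every probability vector $(w_t)_{t\in\mathbb G}$ there is a probability measure $\nu$ in $\cC$, given by chains without cycles and of order $\lesssim\ell L^2h^{-\gamma}$, such that
\[
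\Big\|\nu-\sum_{t\in\mathbb G}w_t\,\varphi_\sigma(\cdot-t)\Big\|_1\lesssim\ell e^{-L/4}.
\]
\end{proposition}

Lemma \ref{lem:delay} and Proposition \ref{prop:net} are proved in Appendix \ref{app:net}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the upper bounds}\label{sec:upper}

The following lemma, proved in Appendix \ref{app:grid}, reduces smooth functions to mixtures on the grid.

\begin{lemma}\label{lem:grid}
Let $H\ge0$ be supported in $[5/4,7/4]^d$, with $\|H\|_{C^\beta}\le1$. Take $L=4(\beta+d+1)\ell$ in \eqref{eq:grid}, with $\ell$ large enough depending on $\beta$ and $d$. There are weights $w_t\ge0$ such that $\sum_tw_t\lesssim1$ and
\[
\Big\|H^q-\sum_{t\in\mathbb G}w_t\,\varphi_\sigma(\cdot-t)\Big\|_1\lesssim\sigma^\beta .
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:tv}]
First let $\cC$ be $\MPH^*$, $\cS$ or $\mPH$, and let $H$ be as in Lemma \ref{lem:grid}. By that lemma and Proposition \ref{prop:net}, $H^q$ is approximated with error $\lesssim(\sqrt\ell\,2^{-\ell})^\beta$ by a multiple of a law of order $\lesssim\ell^32^{\gamma\ell}$. Given $n>0$, take the largest $\ell$ for which this order is at most $n$. If there is no admissible $\ell$, then $n\lesssim1$ and we use the zero measure. Since $1/2+3/\gamma\le2$, we obtain a measure $\nu$, which is zero or a multiple of a law of order at most $n$, with
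\begin{equation}\label{eq:local}
\|H^q-\nu\|_1\lesssim n^{-\beta/\gamma}\log^{2\beta}(n+2).
\end{equation}

Put $\rho=6/5$. Choose a smooth $\vartheta\ge0$, supported in $[5/4,7/4]$, such that $\sum_{k\in\Z}\vartheta(t/\rho^k)^q=1$ for $t>0$. Let $f\ge0$ be any function satisfying \eqref{eq:class}, and write
\[
f=\sum_{k\in\Z^d}f_k,\qquad f_k(x)=f(x)\prod_i\vartheta(x_i/\rho^{k_i})^q .
\]
Dividing the $i$th coordinate by $\rho^{k_i}$ turns the measure $f_k$ into $H_k^q$, where $H_k$ is supported in $[5/4,7/4]^d$ and $\|H_k\|_{C^\beta}\lesssim\rho^{-a\|k\|_2}$. Apply \eqref{eq:local}, by homogeneity, with $n_k=cp(1+\|k\|_2)^{-d-1}$, where $c$ is such that $\sum_kn_k\le p$. By (c), the resulting measures add up, after scaling back, to a multiple $\nu$ of a law of order $p$. Moreover
\begin{equation}\label{eq:global}
\|f-\nu\|_1\lesssim p^{-\beta/\gamma}(\log p)^{2\beta}\sum_k\rho^{-aq\|k\|_2}(1+\|k\|_2)^{(d+1)\beta/\gamma}\lesssim p^{-\beta/\gamma}(\log p)^{2\beta}.
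\end{equation}
If $f$ is a probability density and this error is less than one, normalizing $\nu$ at most doubles it. This settles $\MPH^*$ and $\mPH$.

For $\MPH$, split $f$ according to the $d!$ orderings of the coordinates. By symmetry it is enough to treat $x_1<\dots<x_d$. On this cone the successive differences have the defective density $\tilde f(y)=f(y_1,y_1+y_2,\dots,y_1+\dots+y_d)$. We check that $\tilde f$ satisfies \eqref{eq:class}, with $a'=\min(a,1/q)$ in place of $a$ and a larger $M$.

Given $s$, put $\bar s_i=s_1+\dots+s_i$ and $x_i=\sum_{j\le i}s_jy_j/\bar s_i$. The linear map $y\mapsto x$ sends $[1,2]^d$ into itself and has coefficients in $[0,1]$. Hence the left-hand side of \eqref{eq:class} for $\tilde f$ is
\[
\lesssim\prod_i(s_i/\bar s_i)^{1/q}\min(\bar s_i,1/\bar s_i)^a\le\prod_i\min(s_i,1/s_i)^{a'} .
\]
Apply \eqref{eq:global} to each of the $d!$ functions, with $\cC=\cS$ and order $p/d!$. Map back by (a), add and normalize.
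\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:bl}]
For $\MPH$, split $\mu$ according to a permutation that orders the coordinates, and pass to successive differences, which lie in $[0,1]^d$. By (a) and (c), it suffices to treat $\MPH^*$, $\cS$ and $\mPH$.

Replace each coordinate $x_i$ by $\max(x_i,1/p)$, at a cost $\lesssim1/p$. Split $[1/p,1]^d$ into $O(\log^dp)$ sets, each contained in a box $\prod_i[5s_i/4,7s_i/4]$ with $s_i\le1$. Rescale each conditional law to $[5/4,7/4]^d$, round it to $\mathbb G$, and apply Proposition \ref{prop:net} with $L=8\ell$ and order at most $n=cp/\log^dp$. The bounded Lipschitz error is $\lesssim\sigma+\ell e^{-L/4}\lesssim n^{-1/\gamma}\log^2n$, and scaling back does not increase it. Mixing the approximations gives the result, since $\gamma\ge2$.
\end{proof}

\subsection{Proof of the lower bounds}\label{sec:lower}

In the next two lemmas $d=1$ is allowed, because we also apply them to a marginal. Let $\psi$ be the Meyer wavelet \cite{Mey}. It is a real Schwartz function with orthonormal integer translates, and $\hat\psi$ has compact support in $\R\setminus\{0\}$. For an integer $m$, put $\Psi_j(t)=m\psi(mt-j)$ and $I_m=\{2m,\dots,3m-1\}$. For a measure $\nu$ on $\R^d$, define
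\[
c_j(\nu)=\int_{(0,\infty)^d}\prod_{i=1}^d\Psi_{j_i}(x_i)e^{-x_i}\,d\nu(x),\qquad j\in I_m^d .
\]

\begin{lemma}\label{lem:count}
Fix $d\ge1$, $\beta\ge0$ and $B\ge1$. There is $c>0$ such that the following holds for all large $m$. Let $\mathcal G$ be a set of probability measures on $\R^d$. Let $P_j$, $j\in I_m^d$, be real polynomials of degree at most $m^B$ in $N\le cm^d/\log m$ variables. Suppose that for every $\nu\in\mathcal G$ there are $x\in\R^N$ and $Q>0$ with
\begin{equation}\label{eq:param}
\max_j|c_j(\nu)-P_j(x)/Q|\le Bm^{-\beta-1}.
\end{equation}
Then there is a probability density $f$, supported in $[1/2,5]^d$, such that
\[
\|f-\nu\|_1\ge cm^{-\beta}\quad\text{and}\quad\|f-\nu\|_{\BL}\ge cm^{-\beta-1}\qquad\text{for all }\nu\in\mathcal G .
\]
If $\beta>0$, then $\|f^{1/q}\|_{C^\beta}$ is bounded by a constant depending only on $d$ and $\beta$.
\end{lemma}

\begin{lemma}\label{lem:series}
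Fix $d\ge1$ and $K>0$, and let $k=\lceil d/2\rceil$. Write $j=(j',j_k,j'')$ with $j'\in I_m^{k-1}$ and $j''\in I_m^{d-k}$. For all large $m$, all $p$ and all $g\in\cS_p$, there are $r\lesssim p\log m/m$ and complex numbers $A_{j',l}$, $\lambda_l$, $A'_{l,j''}$ such that
\[
\max_j\Big|c_j(g)-\operatorname{Re}\sum_{l=1}^rA_{j',l}\,\lambda_l^{\,j_k-2m}A'_{l,j''}\Big|\le m^{-K}.
\]
\end{lemma}

These lemmas are proved in Sections \ref{sec:count} and \ref{sec:series}.

\begin{proof}[Proof of the lower bounds in Theorems \ref{th:tv} and \ref{th:bl}]
For Theorem \ref{th:bl} we take $\beta=0$. By monotonicity we may assume that $p$ is large. We apply Lemma \ref{lem:count} in four ways. In each, $C$ denotes a sufficiently large constant.

\medskip\noindent\underline{1. Hitting times.} Let $\mathcal G$ consist of the laws of the successive differences of vectors with law in $\MPH_p$. By (a) and Lemma \ref{lem:series}, \eqref{eq:param} holds with $Q=1$ and polynomials of degree at most $m+1$. The number of real variables is
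\[
N=2r(m^{k-1}+1+m^{d-k})\lesssim p\,m^{\lfloor d/2\rfloor-1}\log m .
\]
Thus Lemma \ref{lem:count} applies with $m=\lceil C(p\log^2p)^{1/(\lceil d/2\rceil+1)}\rceil$. The density to be approximated is the image of $f$ under the map of partial sums. This linear bijection preserves $\|\cdot\|_1$ and changes $\|\cdot\|_{\BL}$ by a bounded factor.

\medskip\noindent\underline{2. Marginals.} Let $\mathcal G$ consist of the first marginals of $\MPH_p^*$ or $\mPH_p$. By (b), the same argument applies in dimension one, with $m=\lceil C(p\log^2p)^{1/2}\rceil$. The density to be approximated is the product of $f(x_1)$ and a fixed density on $[1/2,5]^{d-1}$ whose $q$th root is smooth and compactly supported. Passing to a marginal increases neither distance.

\medskip\noindent\underline{3. Common start.} For $\nu\in\mPH_p$, conditioning on the starting state gives $c_j(\nu)=\sum_{l\le p}\prod_{i\le d}x_{l,i,j_i}$ for some real numbers $x_{l,i,j_i}$. So \eqref{eq:param} holds with $N=dpm$ and degree $d$. We may take $m=\lceil C(p\log p)^{1/(d-1)}\rceil$.

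\medskip\noindent\underline{4. Rewards.} Let $X$ have law $\nu\in\MPH_p^*$, and take $m=\lceil C(p^2\log p)^{1/d}\rceil$. Including the boundary of the orthant in the definition of $c_j(\nu)$ changes it by $O(m^{-K})$ for any fixed $K$, because $\psi$ decays rapidly. After this change, Fourier inversion gives
\[
c_j(\nu)=(2\pi)^{-d}\int\prod_l\hat\Psi_{j_l}(\xi_l)\ \E\exp\Big(\sum_l(i\xi_l-1)X_l\Big)\,d\xi .
\]
The integrand is supported in a cube of side $O(m)$ and is Lipschitz, uniformly in $\nu$, $j$ and $m$. A Riemann sum with mesh $m^{-d-\beta-1}$ therefore has error $O(m^{-\beta-1})$, and it has $m^{O(1)}$ nodes.

By \eqref{eq:laplace} and Cramer's rule, the real part of this sum equals $P_j(x)/Q(x)$. Here $x=(\alpha,T,R)$, and $Q(x)>0$ is the product over the nodes of the squared moduli of the determinants. The polynomials $P_j$ have degree $O(p\,m^{O(1)})=m^{O(1)}$ and $N\lesssim p^2$ variables. So Lemma \ref{lem:count} applies.

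\medskip
For $\MPH$ use case 1. For $\MPH^*$ use case 2 if $d\le4$ and case 4 otherwise. For $\mPH$ use case 2 if $d\le3$ and case 3 otherwise. In every instance $m\lesssim p^{1/\gamma}\log p$, and the density obtained is supported in $[1/2,5d]^d$. If $\beta>0$, its $q$th root is bounded in $C^\beta$, so it belongs to $\mathcal F(\beta,a,M_0)$ for a suitable $M_0$. This proves Theorem \ref{th:tv}. If $\beta=0$, dividing all coordinates by $5d$ and using (c) proves Theorem \ref{th:bl}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:count}}\label{sec:count}

Take $q=1$ if $\beta=0$. Fix a probability density $f_*=H_*^q$, where $H_*\ge0$ is smooth, supported in $[1/2,5]^d$ and positive on $[1,4]^d$. Fix a smooth $\chi$, supported in $[1,4]^d$ and equal to one on a neighbourhood of $[2,3]^d$. For $\theta\in\{-1,1\}^{I_m^d}$, let $f_\theta$ be the probability density proportional to
\[
f_*(x)+\eta\,m^{-\beta}\chi(x)\sum_j\theta_j\prod_ie^{x_i}\psi(mx_i-j_i).
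\]
The derivatives of order $n$ of the second term are $O(\eta m^{n-\beta})$. For a small fixed $\eta$ this term is therefore at most $f_*/2$ in absolute value. If $\beta>0$, it is bounded in $C^\beta$ by interpolation, and hence so is $f_\theta^{1/q}$.

All moments of $\psi$ vanish, so $c_j(f_*)=O(m^{-K})$ for any fixed $K$. Orthonormality and the decay of $\psi$ then give, for some $c_0>0$ and large $m$,
\begin{equation}\label{eq:sign}
\theta_j\,c_j(f_\theta)\ge c_0m^{-\beta}\qquad\text{for all }j .
\end{equation}

For any choice of signs, let $\Phi=\sum_j\pm\prod_i\Psi_{j_i}(x_i)e^{-x_i}$. The function $\chi\Phi$ is $O(m^d)$ and has Lipschitz constant $O(m^{d+1})$, while $(1-\chi)\Phi=O(m^{-K})$ on the orthant. Consequently
\[
\sum_j|c_j(f_\theta)-c_j(\nu)|\lesssim m^d\min\big(\|f_\theta-\nu\|_1,\ m\|f_\theta-\nu\|_{\BL}\big)+m^{-K}.
\]
Suppose that the conclusion fails for every $f_\theta$. Then for each $\theta$ there is $\nu\in\mathcal G$ for which this sum is $\lesssim cm^{d-\beta}+m^{-K}$. Let $x$ be as in \eqref{eq:param}. By \eqref{eq:sign}, each $j$ with $\theta_jP_j(x)\le0$ contributes at least $c_0m^{-\beta}/2$ to the sum. If $c$ is small and $m$ is large, there are at most $m^d/4$ such indices.

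By Warren's theorem \cite{War}, in the form of \cite{GJ}, $s\ge N$ polynomials of degree at most $D$ in $N\geq1$ real variables take at most $(8eDs/N)^N$ sign patterns in $\{-1,0,1\}^s$. With $s=m^d$, this is at most $\exp(C_1cm^d)$, where $C_1$ depends only on $B$ and $d$. By Hoeffding's inequality, a given pattern disagrees in at most $m^d/4$ places with a fraction at most $\exp(-m^d/8)$ of all $\theta$. For $c<1/(8C_1)$ this is a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:series}}\label{sec:series}

Write $T=T_k$, and let $\mathbf a=\alpha\prod_{i<k}(-T_i)^{-1}B_i$ be the subprobability law of the entrance into stage $k$. Integrating out the other coordinates in \eqref{eq:series} gives
\[
c_j(g)=\int_0^\infty\Psi_{j_k}(t)\,a_{j'}e^{t(T-I)}b_{j''}\,dt,\qquad |a_{j'}|\lesssim m^{k-1}\mathbf a,\quad |b_{j''}|\lesssim m^{d-k}(-T\one).
\]
Put $\pi=\mathbf a(I-T)^{-1}$. States with $\pi_i=0$ are never visited, and we delete them. If none remain, then $g=0$. Define
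\begin{equation}\label{eq:S}
D=\operatorname{diag}(\pi),\qquad S=D^{1/2}(T-I)D^{-1/2},
\end{equation}
and
\[
u_{j'}=a_{j'}(I-T)^{-1}D^{-1/2},\qquad v_{j''}=D^{1/2}(I-T)^{-1}b_{j''}.
\]
The matrix $(I-T)^{-1}$ is nonnegative and $(I-T)^{-1}(\one-T\one)=\one$. It follows that $\sum_i\pi_i\le1$, that $\|u_{j'}\|_2\lesssim m^{k-1}$ and that $\|v_{j''}\|_2\lesssim m^{d-k}$.

The function $G(t)=u_{j'}e^{tS}v_{j''}$ satisfies $G''(t)=a_{j'}e^{t(T-I)}b_{j''}$. Also $G'(0)=-a_{j'}(I-T)^{-1}b_{j''}=O(m^{d-1})$. Since $\|e^{tS}\|_2\le1$ by Lemma \ref{lem:inertia}, we have $|G(t)|\lesssim m^{d-1}$ for $t\ge0$.

Put $n=j_k-2m$, $V=e^{S/m}$ and $W=\int_0^\infty\Psi_{2m}''(t)e^{tS}dt$. Integrate by parts twice and translate by $n/m$. The boundary terms and the integral over negative times are negligible by the decay of $\psi$. For any fixed $K'$ we obtain
\begin{equation}\label{eq:cW}
c_j(g)=u_{j'}V^nWv_{j''}+O(m^{-K'}).
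\end{equation}

By Lemma \ref{lem:band}, there is an orthogonal projection $P$ of rank $r\lesssim p\log m/m$ with $\|(I-P)W\|_2\le m^{-K'}$. Since $V$ is a contraction that commutes with $W$, we also have $\|(I-P)V^nW\|_2\le m^{-K'}$ for all $n$. The matrices $\Delta_n=V^nW-(PVP)^nPW$ satisfy
\[
\Delta_0=(I-P)W,\qquad \Delta_{n+1}=(I-P)V^{n+1}W+PV\Delta_n .
\]
Hence $\|\Delta_n\|_2\le(n+1)m^{-K'}$, and \eqref{eq:cW} gives
\[
c_j(g)=u_{j'}(PVP)^nPWv_{j''}+O(m^{d-K'}),\qquad 0\le n<m .
\]
An arbitrarily small perturbation makes $PVP$ diagonalizable over $\mathbb C$ on the range of $P$. Taking $K'=K+d+1$ and taking real parts proves the lemma. \qed

\appendix

\section{Proof of Proposition \ref{prop:net} and of Lemma \ref{lem:delay}}\label{app:net}

\subsection{Proof of Proposition \ref{prop:net}}

Each $t\in\mathbb G$ has a unique representation
\[
t_i=\sum_{j=1}^\ell(1+\epsilon_{ij})2^{-j},\qquad\epsilon_{ij}\in\{0,1\}.
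\]
We call $\epsilon_{ij}$ the digit of level $j$ of coordinate $i$, and regard $w$ as the joint law of the $d\ell$ digits. Put $\sigma_1=h\sqrt L$ and $\sigma_j=h/\sqrt L$ for $j\ge2$, so that $\sum_j\sigma_j^2=\sigma^2$.

A \emph{block} for the digit $\epsilon_{ij}$, with a given value, is a line of states whose traversal time is within $Ce^{-L/4}$ of $N((1+\epsilon_{ij})2^{-j},\sigma_j^2)$ in total variation. This time is credited to coordinate $i$. Lemma \ref{lem:delay} applies, since $hL\le1/2$ and $2^{-j}\ge h$, and gives a block with
\begin{equation}\label{eq:block}
\lesssim L^24^{\ell-j}\ \text{ states}.
\end{equation}

Blocks can be connected according to any Markov routing without adding states. The rate from the last state of a block to a state of another block is the product of the exit rate, the routing probability and the entry probability. Given the route, the traversal times are independent. Suppose that the route visits exactly one block for each digit and that the values of the digits have law $w$. Given the route, the vector of credited times is then within $Cd\ell e^{-L/4}$ of $N(t,\sigma^2I)$, as required. It remains to realize such a route with few states.

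Arrange the digits in two lists $(e_1,\dots,e_u)$ and $(e'_1,\dots,e'_v)$. For each $n$ and each value of $(e_1,\dots,e_n)$, create a block for the digit $e_n$. Do the same for the second list. The route visits the blocks labelled
\[
(e_1),\ (e_1,e_2),\ \dots,\ (e_1,\dots,e_u),\quad(e'_1,\dots,e'_v),\ \dots,\ (e'_1,e'_2),\ (e'_1),
\]
and then stops. In the first tree, each new digit is drawn from its conditional law under $w$ given the current label. At a leaf, the entire second list is drawn from its conditional law given the first. The rest of the route is deterministic. This is a Markov routing without cycles, the digits have law $w$, and a digit in position $n$ of either list uses $2^n$ blocks.

\medskip\noindent\underline{1. Case $\MPH^*$.} A block for coordinate $i$ receives the $i$th unit vector as its reward, so the digits may be produced in any order. Sort them by increasing level and deal them alternately to the two lists. A digit of level $j$ has position at most $(dj+1)/2$. By \eqref{eq:block}, the number of states is
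\[
\lesssim L^2\sum_{j=1}^\ell2^{dj/2}4^{\ell-j}\le\ell L^2\,2^{\ell\max(2,d/2)} .
\]

\medskip\noindent\underline{2. Case $\cS$.} Let $k=\lceil d/2\rceil$. Put coordinates $1,\dots,k$ in the first list and coordinates $d,d-1,\dots,k+1$ in the second, in these orders. Within a coordinate, sort the digits by increasing level. The route then treats the coordinates in the order $1,\dots,d$, so the chain is in series. The $i$th coordinate of a list, where $i\le k$, uses
\[
\lesssim L^2\sum_{j=1}^\ell2^{(i-1)\ell+j}4^{\ell-j}\le L^2\,2^{(k+1)\ell}
\]
states.

\medskip\noindent\underline{3. Case $\mPH$.} Create one starting state for each value of $(t_1,\dots,t_{d-1})$, and draw it from the corresponding marginal of $w$. The $i$th process also has a tree of the second kind for the $\ell$ digits of coordinate $i$, sorted by increasing level. This tree has $\lesssim L^2\sum_j2^j4^{\ell-j}\le L^24^\ell$ states.

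For $i<d$, the process jumps from its starting state to the leaf $t_i$. For $i=d$, it jumps to a leaf drawn from the conditional law of $t_d$. The holding times in the starting state can be made arbitrarily short. Their effect in total variation is then arbitrarily small, by continuity of translation in $L_1$. Each process has $\lesssim2^{(d-1)\ell}+L^24^\ell$ states. \qed

\subsection{Proof of Lemma \ref{lem:delay}}

By scaling, assume that $\sigma=1$, so that $\mu\ge\sqrt L$. Put $\lambda=64L\mu$ and $p_k(t)=e^{-\lambda t}(\lambda t)^k/k!$. Then $\lambda p_k$ is the Gamma density with shape $k+1$ and intensity $\lambda$. With $Z$ standard normal, define the real numbers
\[
w_k=(2\pi)^{-1/2}\,\E\big[e^{-i\mu Z}(1+iZ/\lambda)^k\big].
\]
Summing the exponential series gives the exact identity
\begin{equation}\label{eq:exact}
\sum_{k\ge0}w_kp_k(t)=(2\pi)^{-1/2}\,\E e^{iZ(t-\mu)}=\varphi_1(t-\mu),\qquad t\ge0 .
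\end{equation}
We show that the weights that matter are positive.

Let $y_k=k/\lambda-\mu$ and $\Theta(u)=(1+u)e^{-u}$. Completing the square and shifting the contour gives
\[
w_k=\frac1{2\pi}\int e^{-\xi^2/2+i\xi y_k}\,\Theta(i\xi/\lambda)^k\,d\xi=\varphi_1(y_k)\,\E\,\Theta\big(i(Z+iy_k)/\lambda\big)^k .
\]
For $k\le8\lambda\mu$ we have $k/\lambda^2\le1/(8L)$. Lemma \ref{lem:theta} then yields
\[
\Big|\frac{w_k}{\varphi_1(y_k)}-1\Big|\le\E\exp\Big(\frac{Z^2+y_k^2}{8L}\Big)-1\le\sqrt{4/3}\;e^{y_k^2/(8L)}-1 .
\]
Thus $|w_k|\le e^{-y_k^2/4}$ for $k\le8\lambda\mu$. Moreover $w_k>0$ on the nonempty set $\mathcal K=\{k:y_k^2\le L\}$, which is contained in $[0,2\lambda\mu]$. Put $g_0=\sum_{k\in\mathcal K}w_kp_k$.

We compare $g_0$ with \eqref{eq:exact} on $[0,3\mu]$. The terms with $k\le8\lambda\mu$ and $k\notin\mathcal K$ have total $L_1$ norm at most $\lambda^{-1}\sum_{y_k^2>L}e^{-y_k^2/4}\lesssim e^{-L/4}$. For $t\le3\mu$, the remaining terms satisfy
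\[
\sum_{k>8\lambda\mu}|w_k|p_k(t)\le2^{-8\lambda\mu}\,\E\sum_k\Big(2+\frac{2|Z|}\lambda\Big)^kp_k(t)\le2^{1-8\lambda\mu}e^{3\lambda\mu+18\mu^2}\le2e^{-2\lambda\mu}.
\]
Their integral over $[0,3\mu]$ is $\lesssim e^{-L}$.

Outside $[0,3\mu]$, the normal law has mass at most $2e^{-L/2}$. The mass of $g_0$ there is at most a constant times the probability that a Poisson variable with mean $3\lambda\mu$ is at most $2\lambda\mu$. This probability is at most $e^{-\lambda\mu/6}$. Hence $\|g_0-N(\mu,1)\|_1\lesssim e^{-L/4}$, and normalizing $g_0$ at most doubles the error. The shapes are at most $2\lambda\mu+1\le129L\mu^2$. \qed

\section{Approximation of densities by mixtures on a grid}\label{app:grid}

\begin{proof}[Proof of Lemma \ref{lem:grid}]
This is a band-limited form of the correction in \cite{KRV,STG}. Let $F=H^q$. Fix a smooth, real, even function $\eta$, supported in the unit ball and equal to one near the origin. Define $\kappa$ by $\hat\kappa(\xi)=\eta(\xi)e^{\|\xi\|_2^2/2}$, and put
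\[
w=F*\sigma^{-d}\kappa(\cdot/\sigma).
\]
Then $w*\varphi_\sigma$ is the convolution of $F$ with the kernel whose Fourier transform is $\eta(\sigma\xi)$. This kernel has integral one and all its higher moments vanish. Taylor's formula therefore gives $\|F-w*\varphi_\sigma\|_\infty\lesssim\sigma^\beta$.

Next we bound $w$ from below. The function $\kappa$ is Schwartz and has integral one. If $\beta\le1$, then $|w-F|\lesssim\sigma^\beta$. If $\beta>1$, then $H$ is Lipschitz, so
\[
|F(x-y)-F(x)|\lesssim H(x)^{q-1}\|y\|_2+\|y\|_2^q .
\]
By Young's inequality, $w\ge H^q-C(H^{q-1}\sigma+\sigma^q)\ge-C'\sigma^q$. In both cases the negative part of $w$ is $\lesssim\sigma^\beta$. Also $|w|\lesssim1$ everywhere, and $|w(x)|\lesssim\sigma^\beta(1+\|x\|_2)^{-d-1}$ outside $[9/8,15/8]^d$.

By Poisson summation, the function $h^d\sum_{t\in h\Z^d}w(t)\varphi_\sigma(\cdot-t)$ has Fourier transform
\[
e^{-\sigma^2\|\xi\|_2^2/2}\sum_{n\in\Z^d}\hat w(\xi+2\pi n/h).
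\]
The function $\hat w$ is bounded and supported in a ball of radius $1/\sigma\le1/h$. A term with $n\ne0$ is therefore supported where $\sigma^2\|\xi\|_2^2\ge\pi^2L\|n\|_2^2$. It follows that the lattice sum differs from $w*\varphi_\sigma$, uniformly, by $\lesssim\sigma^{-d}e^{-4L}\le\sigma^\beta$.

Finally put $w_t=h^d\max(w(t),0)$ for $t\in\mathbb G$. The discarded weights have total absolute value $\lesssim\sigma^\beta$. This gives the required bound on $[0,3]^d$. Outside this cube $F$ vanishes and the mixture has mass $\lesssim e^{-c/\sigma^2}$.
\end{proof}

\section{Some technical lemmas}

\begin{lemma}\label{lem:theta}
Let $\Theta(u)=(1+u)e^{-u}$. For all complex $u$ and all integers $k\ge0$,
\[
|\Theta(u)^k-1|\le e^{k|u|^2}-1 .
\]
\end{lemma}

\begin{proof}
We have $\Theta'(u)=-ue^{-u}$, and $e^x\le2e^{x^2}$ for real $x$. Hence $|\Theta(u)-1|\le\int_0^{|u|}xe^xdx\le e^{|u|^2}-1$. Now use $|(1+\delta)^k-1|\le(1+|\delta|)^k-1$.
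\end{proof}

In the remaining lemmas $S$ is the matrix \eqref{eq:S}, of size at most $p$. The first is a counting analogue of the theorem of Dmitriev and Dynkin \cite{DD}, which confines the spectrum of a Markov generator to a sector.

\begin{lemma}\label{lem:inertia}
The matrix $S+S^{\top}$ is negative definite. For $\delta\in[-1,1]$, the Hermitian part of $(1+i\delta)S$ has at most $|\delta|p/\log2$ positive eigenvalues.
\end{lemma}

\begin{proof}
Write $S=-D^{-1/2}\Lambda D^{-1/2}$ with $\Lambda=D(I-T)$. The matrix $\Lambda$ has nonpositive off-diagonal entries, positive row sums, and column sums $\mathbf a\ge0$. Its symmetric part $U$ is thus strictly diagonally dominant with positive diagonal, hence positive definite. Let $A=\Lambda-U$.

We use the matrix-tree theorem \cite{Tut}. If a matrix has off-diagonal entries $-w_{ij}$ and row sums $w_{i0}$, its determinant is the sum, over spanning trees directed towards an extra vertex $0$, of the products of the weights $w$. For $0\le\delta\le1$, the weights of
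\[
U+\delta A=\tfrac{1+\delta}2\Lambda+\tfrac{1-\delta}2\Lambda^{\top}
\]
are nonnegative and at most $1+\delta$ times those of $U$. Therefore $\det(U+\delta A)\le e^{\delta p}\det U$.

Let $\pm ib_l$, with $b_l>0$, be the nonzero eigenvalues of the real skew-symmetric matrix $U^{-1/2}AU^{-1/2}$. The last inequality reads $\prod_l(1+\delta^2b_l^2)\le e^{\delta p}$. So at most $\delta p/\log2$ indices satisfy $\delta b_l>1$. Their number is the number of negative eigenvalues of $U\pm i\delta A$, which is the Hermitian part of $(1\pm i\delta)\Lambda$. Sylvester's law of inertia completes the proof.
\end{proof}

\begin{lemma}\label{lem:band}
Fix $K>0$. For all large $m$, uniformly in $p$ and $S$, the matrix $W=\int_0^\infty\Psi''_{2m}(t)e^{tS}dt$ is within $m^{-K}$, in operator norm, of a matrix of rank $\lesssim p\log m/m$.
\end{lemma}

\begin{proof}
By a smooth partition of unity, $\psi''$ is a finite sum of functions $\psi_0$ whose Fourier transforms are smooth and supported in intervals $\{|\xi-\xi_0|\le|\xi_0|/10\}$, with $\xi_0\ne0$. It suffices to prove the claim, with error $O(m^{-K'})$ and $K'=K+3$, for
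\[
W_0=\int_0^\infty\Psi(t)e^{tS}dt,\qquad\Psi(t)=m\psi_0(m(t-2)).
\]
Put $\omega=m\xi_0$, $z=\lfloor\omega^2/(12K'\log m)\rfloor$ and $\delta=\omega/z$. For large $m$ we have $|\delta|\le1$, $|\delta|\lesssim\log m/m$, and $12K'\log m\le\omega^2/z\le24K'\log m$.

\medskip\noindent\underline{1. The Gamma kernel has small numerical rank.} Let $g_z$ be the Gamma density with shape $z$ and mean one, and let $g(t)=e^{i\omega t}g_z(t)$. Then
\[
\int_0^\infty g(t)e^{tS}dt=\Gamma^z,\qquad\Gamma=(1-i\delta-S/z)^{-1},\qquad\|\Gamma\|_2\le1 .
\]
Put $k=\lfloor|\delta|p/\log2\rfloor$. By Lemma \ref{lem:inertia}, on a subspace of codimension at most $k$ we have
\[
\operatorname{Re}\langle(1+i\delta)\Gamma^{-1}x,x\rangle\ge(1+\delta^2)\|x\|_2^2 ,
\]
and hence $\|\Gamma^{-1}x\|_2\ge(1+\delta^2)^{1/2}\|x\|_2$. Therefore $s_{k+1}(\Gamma)\le(1+\delta^2)^{-1/2}$. Horn's inequality $\prod_{l\le n}s_l(AB)\le\prod_{l\le n}s_l(A)s_l(B)$ \cite[Theorem 3.3.4]{HJ}, with $n=2k+1$, gives
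\begin{equation}\label{eq:horn}
s_{2k+1}(\Gamma^z)\le(1+\delta^2)^{-z(k+1)/(4k+2)}\le e^{-\omega^2/(8z)} .
\end{equation}

\medskip\noindent\underline{2. Inversion of the kernel.} We have $\Psi=g*\phi$, where
\[
\hat\phi(\xi)=\hat\Psi(\xi)\Big(1+\frac{i(\xi-\omega)}z\Big)^z=e^{-i\omega}e^{-i\xi}\,\hat\psi_0(\xi/m)\,\Theta\big(i(\xi-\omega)/z\big)^z .
\]
By Lemma \ref{lem:theta}, the last factor is at most $e^{\omega^2/(25z)}$ in modulus on the complex disc $|\xi-\omega|\le|\omega|/5$. By Cauchy's estimates, its $n$th derivative on the support of $\hat\Psi$ is $O(m^{-n}e^{\omega^2/(25z)})$. Integration by parts then gives, for every fixed $n$,
\begin{equation}\label{eq:phi}
|\phi(t)|\lesssim e^{\omega^2/(25z)}\,m\,(1+m|t-1|)^{-n}.
\end{equation}

\medskip\noindent\underline{3. Conclusion.} Split $\phi$ at the origin. Since $\|g\|_1=1$ and $\|e^{tS}\|_2\le1$,
\[
\Big\|W_0-\Gamma^z\int_0^\infty\phi(t)e^{tS}dt\Big\|_2\le\int_{-\infty}^0|\phi(t)|\,dt\lesssim m^{-K'} .
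\]
The last bound follows from \eqref{eq:phi} with $n$ large, because $e^{\omega^2/(25z)}\le m^{K'}$. By \eqref{eq:horn} and \eqref{eq:phi}, the product on the left is within
\[
O\big(e^{-\omega^2/(8z)+\omega^2/(25z)}\big)=O\big(e^{-\omega^2/(12z)}\big)=O(m^{-K'})
\]
of a matrix of rank at most $2k\lesssim p\log m/m$.
\end{proof}

\end{document}
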